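\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title[Margulis spacetimes and contracting vector fields]{A short proof of the contraction criterion for Margulis spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel proved that an affine deformation of a convex cocompact Fuchsian group acts properly on $\RR^{2,1}$ exactly when it is induced, up to sign, by a uniformly contracting vector field on~$\HH^2$.
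We give an elementary proof of their theorem, including the length criterion of Goldman, Labourie and Margulis which is part of it.
The vector field is obtained from Farkas's lemma by finitely many averagings and one convolution, and it is smooth.
No laminations, geodesic currents or optimal fields are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Minkowski space $\RR^{2,1}$ can be viewed as the Lie algebra $\g$ of $G=\mathrm{PSL}_2(\RR)$, that is, as the space of Killing fields of the hyperbolic plane~$\HH^2$.
A representation $j:\Gamma\to G$ and a \emph{$j$-cocycle} $u:\Gamma\to\g$ determine an affine action
\begin{equation}\label{eqn:action}
\gamma\bullet Y=\mathrm{Ad}(j(\gamma))\,Y+u(\gamma)
\end{equation}
of $\Gamma$ on this space; the cocycle condition says precisely that \eqref{eqn:action} is an action.
Margulis \cite{mar83} discovered that such an action can be properly discontinuous when $\Gamma$ is a nonabelian free group.
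The quotients are known as Margulis spacetimes.

\subsection{Two criteria for properness}

A vector field $X$ on~$\HH^2$ is \emph{$(j,u)$-equivariant} if $j(\gamma)_*X+u(\gamma)=X$ for all $\gamma\in\Gamma$.
In the language of \cite{dgk16}, such a field, assumed continuous, is an infinitesimal deformation of $j(\Gamma)\backslash\HH^2$ with holonomy derivative~$u$.
It is \emph{$k$-lipschitz} if
$$d'_X(p,q):=\frac{\D}{\D t}\Big|_{t=0}\,d\big(\exp_p(tX(p)),\exp_q(tX(q))\big)\leq k\,d(p,q)$$
for all $p\neq q$.
Write $\lambda(g)$ for the translation length of $g\in G$.
Our goal is a simple proof of the following result.

\begin{Theorem}[Danciger--Gu\'eritaud--Kassel {\cite[Th.\,1.1]{dgk16}}]\label{thm:main}
Let $j\in\Hom(\Gamma,G)$ be a convex cocompact representation of a discrete group~$\Gamma$, and let $u$ be a $j$-cocycle.
The following conditions are equivalent:
\begin{enumerate}
  \item there is a continuous, $(j,u)$-equivariant vector field on~$\HH^2$ which is $k$-lipschitz for some $k<0$;
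  \item $\displaystyle\sup_{\gamma\in\Gamma,\ \lambda(j(\gamma))>0}\ \frac{\D}{\D t}\Big|_{t=0}\,\frac{\lambda(e^{tu(\gamma)}j(\gamma))}{\lambda(j(\gamma))}<0$.
\end{enumerate}
The action \eqref{eqn:action} is properly discontinuous if and only if these conditions hold for $u$ or for~$-u$.
\end{Theorem}

The group $\Gamma$ may have torsion, and $j(\Gamma)$ may be elementary or cocompact.
The field that we construct for~(1) is smooth.

\subsection{Earlier proofs}

The criterion~(2) is due to Goldman--Labourie--Margulis \cite{glm09}, who used invariant measures of the geodesic flow.
The hard part of Theorem~\ref{thm:main} is to produce the vector field in~(1), which is what yields the tameness of the quotient \cite[Cor.\,1.3]{dgk16}.
The proof in \cite[\S\S\,3--6]{dgk16}, modeled on the theory of equivariant Lipschitz maps in \cite{gk17}, minimizes the lipschitz constant and shows that a nonnegative minimum forces a maximally stretched lamination.
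Minimizers are sought among set-valued fields, which need their own compactness, fixed point and extension theorems, and which must afterwards be regularized by a backward flow.
The accounts \cite{gue15,sch15} report on this work, and we know of no later simplification.
Contracting deformations also arise from the parametrization by strips in \cite{dgk-strips}, a deeper theorem which relies on the topology of the arc complex.

\subsection{Contraction at large scale and at all scales}

We work directly and never optimize the lipschitz constant.
(In particular, we do not recover the lamination of \cite[Th.\,1.6]{dgk16}, which is of independent interest.)
A short estimate shows that, for a proper action and up to sign, a smooth equivariant field contracts \emph{large} distances near the convex core.
The problem is then to pass to \emph{all} distances.

The natural tool is an extension theorem of Kirszbraun type.
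The obstacle is that in negative curvature, strict contractions cannot be extended without a loss in the constant (see \cite{gk17,gue19}).
We get around this by replacing the inequality $d'_X\leq-\eps d$ with
\begin{equation}\label{eqn:gauge}
d'_X\,\sinh d\leq-\eps\cosh d\,\log\cosh d.
\end{equation}
This still expresses uniform contraction, at rate $\eps$ for large~$d$ and $\eps/2$ for small~$d$.
But it extends to a new point with no loss at all, because $\log s\leq s-1$.
Moreover, if \eqref{eqn:gauge} only holds up to an additive error, then the new point needs only half of that error (Lemma~\ref{lem:extension}).
Averaging a field with its one-point extensions therefore halves the error, and this operation is automatically equivariant.
Once the error is small, a convolution removes it.

The method of proof of Lemma~\ref{lem:extension}, linear duality followed by a double sum, is classical for monotone operators \cite{min62,df64,min70}.
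The right-hand side of \eqref{eqn:gauge} was suggested by the theorem of Monod--Py \cite{mp19} that $(\cosh d)^t$ is a kernel of hyperbolic type for $0<t\leq1$: it is $-\eps$ times the derivative of this kernel at $t=1$.
We do not use these results.
Beyond calculus and basic hyperbolic geometry, the only outside input is Farkas's lemma.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up notation.
In Section~\ref{sec:sufficient} we show that (1) implies~(2) and that (2) implies properness.
In Section~\ref{sec:coarse} we deduce large-scale contraction from properness.
Section~\ref{sec:allscales} builds the contracting field and completes the proof.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Minkowski space and first variation}

Let $\ip{\cdot}{\cdot}$ be the form of signature $(2,1)$ on $\RR^{2,1}=\g$, and define the cross product by $\ip{a\wedge b}{c}=\det(a,b,c)$.
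We realize $\HH^2$ as one sheet of $\{\ip pp=-1\}$, so that $T_p\HH^2=p^{\perp}$ and
$$z(p,q):=-\ip pq=\cosh d(p,q).$$
The Killing field defined by $Y\in\RR^{2,1}$ is $p\mapsto Y\wedge p$.

For $p\neq q$, let $d'(x,y)$ be the rate of change of $d(p,q)$ when $p$ and $q$ move with velocities $x\in T_p\HH^2$ and $y\in T_q\HH^2$.
Differentiating $z$ gives
\begin{equation}\label{eqn:first-var}
d'(x,y)\,\sinh d(p,q)=-\ip xq-\ip yp.
\end{equation}
The unit spacelike vector $n(p,q):=(p\wedge q)/\sinh d(p,q)$ depends only on the oriented line $(p,q)$, and \eqref{eqn:first-var} can be rewritten as
\begin{equation}\label{eqn:killing}
d'(Y\wedge p,\,Y'\wedge q)=\ip{Y'-Y}{n(p,q)}\qquad(Y,Y'\in\RR^{2,1}).
\end{equation}
If $X$ is smooth, then $d'_X(p,q)$ is the integral along $[p,q]$ of the function
$$\nu_X(v):=\ip{\nabla_vX}{v},\qquad v\in T^1\HH^2.$$
Hence $X$ is $k$-lipschitz as soon as $\nu_X\leq k$.

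\subsection{Equivariance}

By definition, a convex cocompact representation is injective, with discrete and finitely generated image containing no parabolic element.
We identify $\Gamma$ with $j(\Gamma)$, write $\gamma Y$ for the linear action on~$\RR^{2,1}$, and say \emph{equivariant} for $(j,u)$-equivariant.
Let $\Gamma$ act on $T\HH^2$ by
$$\gamma\bullet x:=\gamma x+u(\gamma)\wedge\gamma p\qquad(x\in T_p\HH^2),$$
so that $\gamma\bullet(Y\wedge p)=(\gamma\bullet Y)\wedge\gamma p$.
This action is by affine isometries between the fibers, and preserves $d'$ by \eqref{eqn:killing}.
A section $X$ of $T\HH^2$ is equivariant if and only if $X(\gamma p)=\gamma\bullet X(p)$ for all $\gamma$ and~$p$.
In that case $d'_X$ is $\Gamma$-invariant, and so is $\nu_X$ if $X$ is smooth.

If $\Gamma$ is finite, then the action is proper and (2) holds vacuously.
Condition (1) holds too: choose fixed points $o\in\HH^2$ and $Y\in\RR^{2,1}$ (the latter for the affine action), and take the $(-1)$-lipschitz field $Y-\nabla\cosh d(o,\cdot)$.

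\emph{From now on $\Gamma$ is infinite.}
Let $\Omega_0\subset\HH^2$ be the convex hull of its limit set, and $\Omega_r$ the closed $r$-neighborhood of~$\Omega_0$.
Each $\Omega_r$ is convex, unbounded, and compact modulo~$\Gamma$.
The components of $\HH^2\smallsetminus\Omega_0$, if any, are half-planes.

\subsection{The Margulis invariant}

For hyperbolic $\gamma\in\Gamma$, set $\gamma_t:=e^{tu(\gamma)}\gamma$ and $\alpha(\gamma):=\frac{\D}{\D t}\big|_{t=0}\lambda(\gamma_t)$.
This is the Margulis invariant \cite{mar83,gm00}, and (2) says that $\sup\alpha/\lambda<0$.

Let $p$ lie on the axis of~$\gamma$ and let $p_t$ be its projection to the axis of~$\gamma_t$.
Differentiate $\lambda(\gamma_t)=d(p_t,\gamma_tp_t)$.
Since $p$ minimizes the displacement of~$\gamma$, the motion of $p_t$ does not contribute, and \eqref{eqn:killing} gives $\alpha(\gamma)=\ip{u(\gamma)}{n(p,\gamma p)}$.
As $\gamma$ fixes the vector $n(p,\gamma p)$, it follows that
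\begin{equation}\label{eqn:alpha}
\alpha(\gamma)=\ip{\gamma\bullet Y-Y}{n(p,\gamma p)}=d'(x,\gamma\bullet x)
\end{equation}
for all $Y\in\RR^{2,1}$ and all $x\in T_p\HH^2$.

\section{Contraction implies properness}\label{sec:sufficient}

\begin{Proposition}\label{prop:sufficient}
In Theorem~\ref{thm:main}, condition~(1) implies~(2), and (2) implies that the action is properly discontinuous.
\end{Proposition}

\begin{proof}
If $X$ is equivariant and $k$-lipschitz, then \eqref{eqn:alpha} with $x=X(p)$ gives $\alpha(\gamma)\leq k\lambda(\gamma)$.
Thus (1) implies~(2).

Suppose that the action is not properly discontinuous.
Then there are pairwise distinct $\gamma_m\in\Gamma$ and points $Y_m\in\RR^{2,1}$ such that both $(Y_m)$ and $(\gamma_m\bullet Y_m)$ are bounded.
This persists if we pass to a subsequence, or multiply all the $\gamma_m$ on the left by a fixed $\beta\in\Gamma$.

We claim that we can thus arrange for the $\gamma_m$ to be hyperbolic, with axes converging to a line of~$\HH^2$ (a standard device, compare \cite{ams95}).
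If $\Gamma$ fixes a point of $\partial_\infty\HH^2=\mathbb{P}^1(\RR)$, then it is cyclic, generated by a hyperbolic element, and the claim is clear.
Otherwise, lift the $\gamma_m$ to $\mathrm{SL}_2(\RR)$ and extract so that $\gamma_m/\|\gamma_m\|$ tends to a matrix~$P$, necessarily of rank one.
Choose $\beta\in\Gamma$ with $\beta(\operatorname{Im}P)\neq\operatorname{Ker}P$.
Then $\beta P$ has two distinct real eigenvalues.
So does $\beta\gamma_m$ for large~$m$, and its eigenlines converge to those of~$\beta P$.
This proves the claim.

The unit normal vectors of the axes are now bounded, so $\alpha(\gamma_m)$ is bounded by \eqref{eqn:alpha} with $Y=Y_m$.
But $\lambda(\gamma_m)\to+\infty$, since $\Gamma$ is discrete and the axes meet a fixed compact set.
Hence (2) fails.
\end{proof}

\section{Properness implies large-scale contraction}\label{sec:coarse}

Choose a smooth function $\psi\geq0$ on~$\HH^2$ whose $\Gamma$-translates form a locally finite partition of unity, and set
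$$\sigma(p):=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}p)\,u(\gamma)\in\RR^{2,1},\qquad W(p):=\sigma(p)\wedge p.$$
The cocycle relation gives $\sigma(\gamma p)=\gamma\bullet\sigma(p)$, so $W$ is a smooth equivariant vector field.
Replacing $u$ by $-u$ changes $W$ into~$-W$.
By \eqref{eqn:killing},
\begin{equation}\label{eqn:dW}
d'_W(p,q)=\ip{\sigma(q)-\sigma(p)}{n(p,q)}.
\end{equation}

\begin{Proposition}\label{prop:coarse}
Suppose that the action \eqref{eqn:action} is properly discontinuous.
After possibly replacing $u$ by~$-u$, there exists $\eps>0$ such that
\begin{equation}\label{eqn:coarse}
d'_W(p,q)\leq-\eps\,d(p,q)\quad\text{for all $p,q\in\Omega_3$ with $d(p,q)$ large enough.}
\end{equation}
\end{Proposition}

Coarse contraction of this kind is used as a sufficient condition for properness in \cite{dgk20}.
For the necessity we need one estimate, a finite-time version of the construction of neutralized sections in \cite{glm09}.
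Each $p\in\HH^2$ defines a Euclidean norm on~$\RR^{2,1}$ by $\|Y\|_p^2:=\ip YY+2\ip Yp^2$, and $\|gY\|_{gp}=\|Y\|_p$ for $g\in G$.
By cocompactness there is $L\geq 0$ such that $\|\D_p\sigma(v)\|_p\leq L$ for all $p\in\Omega_3$ and all unit vectors $v\in T_p\HH^2$.

\begin{Lemma}\label{lem:neutral}
For any $p\neq q$ in~$\Omega_3$, there exists $Y\in\RR^{2,1}$ with
$$\|Y-\sigma(p)\|_p\leq L\quad\text{and}\quad\|Y-\sigma(q)\|_q\leq L+|d'_W(p,q)|.$$
\end{Lemma}

\begin{proof}
Let $c:[0,\ell]\to\Omega_3$ be the unit-speed geodesic from $p$ to~$q$, and let $n:=n(p,q)$.
The lightlike vectors $\xi^\pm(t):=(c(t)\pm\dot c(t))/\sqrt2$ satisfy $\xi^\pm(t)=e^{\pm t}\xi^\pm(0)$, and the basis $(\xi^-(t),n,\xi^+(t))$ is orthonormal for $\|\cdot\|_{c(t)}$.
The coordinates $a^-(t),a^0(t),a^+(t)$ of $\frac{\D}{\D t}\sigma(c(t))$ in this basis are therefore at most $L$ in absolute value.
Integrating and using \eqref{eqn:dW}, we get
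$$\sigma(q)-\sigma(p)=Y^-+d'_W(p,q)\,n+Y^+,\qquad Y^\pm:=\int_0^\ell a^\pm(t)\,\xi^\pm(t)\,\D t.$$
Here $\|Y^-\|_p\leq L\int_0^\ell e^{-t}\,\D t\leq L$ and $\|Y^+\|_q\leq L\int_0^\ell e^{t-\ell}\,\D t\leq L$.
Take $Y:=\sigma(p)+Y^-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
$\bullet$ \emph{There exists $R>0$ such that $|d'_W|\geq1$ on the set $\mathcal{P}:=\{(p,q)\in\Omega_3\times\Omega_3\ |\ d(p,q)\geq R\}$.}
Choose a compact set $\mathcal{C}$ with $\Gamma\mathcal{C}=\Omega_3$, and let $\mathcal{B}\subset\RR^{2,1}$ be the compact set of all $Y$ such that $\|Y-\sigma(o)\|_o\leq L+1$ for some $o\in\mathcal{C}$.
Suppose that $|d'_W(p,q)|<1$, where $p\in\gamma_1\mathcal{C}$ and $q\in\gamma_2\mathcal{C}$.
The point $Y$ of Lemma~\ref{lem:neutral} lies in $(\gamma_1\bullet\mathcal{B})\cap(\gamma_2\bullet\mathcal{B})$.
By properness this leaves finitely many possibilities for $\gamma_1^{-1}\gamma_2$, which bounds $d(p,q)$.

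\smallskip\noindent
$\bullet$ \emph{The sign of $d'_W$ is the same on all pairs of points of~$\Omega_3$ at distance $\geq2R$.}
(This step takes the place of Margulis's opposite sign lemma; see \cite{kas08} for an analogue concerning Cartan projections.)
Call such pairs \emph{long}.
The function $d'_W$ is symmetric, and by continuity its sign is constant along paths in~$\mathcal{P}$.

Consider first two long pairs $(p,o)$ and $(o,q)$ with a common point.
If the segment $[p,q]$ stays at distance $\geq R$ from~$o$, we slide $p$ to $q$ along it.
Otherwise, pick $o'\in[p,q]$ with $d(o,o')<R$.
All points of $[o,o']$ are at distance $>R$ from $p$ and from~$q$, so the path
$$(p,o)\longrightarrow(p,o')\longrightarrow(p,q)\longrightarrow(o',q)\longrightarrow(o,q),$$
in which one point at a time moves along a segment, stays in~$\mathcal{P}$.
In both cases the two signs agree.
For arbitrary long pairs $(p,q)$ and $(p',q')$, choose $o\in\Omega_3$ far from $q$ and~$p'$, and compare $(p,q)$, $(q,o)$, $(o,p')$, $(p',q')$ in turn.

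\smallskip\noindent
$\bullet$ \emph{Conclusion.}
After possibly changing the sign of~$u$, we have $d'_W\leq-1$ on long pairs.
If $(p,q)$ is long, cut $[p,q]$ into $\lfloor d(p,q)/(2R)\rfloor\geq d(p,q)/(4R)$ segments of length $\geq2R$.
Since $d'_W$ is additive along a line by \eqref{eqn:dW}, we obtain \eqref{eqn:coarse} with $\eps=1/(4R)$.
\end{proof}

\section{From large-scale contraction to a contracting field}\label{sec:allscales}

\begin{Proposition}\label{prop:allscales}
If $W$ satisfies \eqref{eqn:coarse} for some $\eps>0$, then there is a smooth, equivariant, $(-\eps/4)$-lipschitz vector field on~$\HH^2$.
\end{Proposition}

For $x\in T_p\HH^2$ and $y\in T_q\HH^2$, we measure the failure of \eqref{eqn:gauge} by
$$F(x,y):=-\ip xq-\ip yp+\eps\,z(p,q)\log z(p,q).$$
The function $F$ is continuous and symmetric, and vanishes when $p=q$.
It is affine on each vector space $T_p\HH^2\times T_q\HH^2$, and $F(\gamma\bullet x,\gamma\bullet y)=F(x,y)$ by \eqref{eqn:first-var}.

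\subsection{One-point extension}

We use Farkas's lemma in the following form.
A finite system $\ell_i(x)\geq b_i$, where the $\ell_i$ are linear forms on a finite-dimensional real vector space, has a solution if and only if $\sum t_ib_i\leq0$ for all $t_i\geq0$ such that $\sum t_i\ell_i=0$.

\begin{Lemma}\label{lem:extension}
Consider finitely many vectors $y_i\in T_{q_i}\HH^2$ and reals $\eta_i\geq0$ such that $F(y_i,y_l)\leq\eta_i+\eta_l$ for all $i,l$.
For any $p\in\HH^2$, there exists $x\in T_p\HH^2$ such that $F(x,y_i)\leq\eta_i$ for all~$i$.
\end{Lemma}

\begin{proof}
Let $0_p$ be the zero vector of $T_p\HH^2$.
The system to be solved is $\ip{x}{q_i}\geq F(0_p,y_i)-\eta_i$.
Let $t_i\geq0$, not all zero, be such that $\sum t_iq_i$ is orthogonal to $T_p\HH^2$.
After scaling, $\sum t_iq_i=p$.
Set $z_i:=z(p,q_i)$ and $z_{il}:=z(q_i,q_l)$.
Pairing with $q_i$ and with $p$ gives
$$\sum_l t_lz_{il}=z_i\quad\text{and}\quad\sum_i t_iz_i=1;\quad\text{in particular}\quad\sum_i t_i\leq1.$$
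Also $\sum_l t_l\ip{y_i}{q_l}=\ip{y_i}{p}$, so the vectors $y_i$ cancel out of the following expression:
\begin{align*}
2\sum_i t_iF(0_p,y_i)-\sum_{i,l}t_it_lF(y_i,y_l)
&=\eps\sum_{i,l}t_it_l\,z_{il}\log\frac{z_iz_l}{z_{il}}\\
&\leq\eps\sum_{i,l}t_it_l\,(z_iz_l-z_{il})=\eps\,(1-1)=0,
\end{align*}
where we used $\log s\leq s-1$.
Therefore
$$\sum_i t_iF(0_p,y_i)\leq\frac12\sum_{i,l}t_it_l(\eta_i+\eta_l)\leq\sum_i t_i\eta_i,$$
which is the condition in Farkas's lemma.
\end{proof}

\subsection{Halving the error}

\begin{Lemma}\label{lem:halving}
Assume \eqref{eqn:coarse}.
There exists $M>0$ such that for every $\eta>0$, some equivariant Borel section $X$ of $T\HH^2$ over~$\Omega_2$ satisfies
$$\|X(p)-W(p)\|\leq M\quad\text{and}\quad F(X(p),X(q))\leq2\eta\quad\text{for all }p,q\in\Omega_2.$$
\end{Lemma}

\begin{proof}
If $p,q\in\Omega_3$ are at a large distance~$d$, then \eqref{eqn:first-var}, \eqref{eqn:coarse} and $\log\cosh d\leq d$ give
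$$F(W(p),W(q))\leq\eps d\,(\cosh d-\sinh d)\leq\eps.$$
Pairs at bounded distance form a compact set modulo~$\Gamma$.
Hence there is $a>0$ such that $F(W(p),W(q))\leq2a$ for all $p,q\in\Omega_3$.

Say that an equivariant Borel section $X$ over~$\Omega_2$ \emph{has error}~$\eta$ if
$$F(X(p),X(q))\leq2\eta\quad\text{and}\quad F(X(p),W(q'))\leq\eta+a$$
for all $p,q\in\Omega_2$ and $q'\in\Omega_3$.
Thus $W$ has error~$a$.
Given $X$ with error $\eta>0$, we construct a section with error $\eta/2$.

For $p\in\Omega_2$, let $K(p)$ be the set of $x\in T_p\HH^2$ such that
$$F(x,X(q))\leq\eta\quad\text{and}\quad F(x,W(q'))\leq a\quad\text{for all }q\in\Omega_2,\ q'\in\Omega_3.$$
Each of these inequalities defines a closed half-plane or the whole plane.
Any finitely many of them have a common solution, by Lemma~\ref{lem:extension} with $\eta_i=\eta$ for values of~$X$ and $\eta_i=a$ for values of~$W$.
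Three of them already cut out a compact set: take for $q'$ the vertices of a small triangle around~$p$.
So $K(p)$ is nonempty, compact and convex.
Let $X^*(p)$ be its point closest to~$W(p)$.

The set $K:=\bigcup_pK(p)\subset T\HH^2$ is closed and $\Gamma$-invariant, so $X^*$ is equivariant.
It is also Borel.
Indeed, for closed $E\subset T\HH^2$, the distance $\Delta_E(p)\in[0,+\infty]$ from $W(p)$ to $E\cap T_p\HH^2$ is lower semicontinuous in~$p$, and $X^*(p)\in E$ if and only if $\Delta_{K\cap E}(p)=\Delta_K(p)$.

Now set $X':=(X+X^*)/2$.
Since $F$ is affine in the \emph{pair} of its arguments,
\begin{align*}
F(X'(p),X'(q))&=\tfrac12F(X^*(p),X(q))+\tfrac12F(X(p),X^*(q))\leq\eta,\\
F(X'(p),W(q'))&=\tfrac12F(X^*(p),W(q'))+\tfrac12F(X(p),W(q'))\leq\tfrac{\eta}{2}+a.
\end{align*}
Thus $X'$ has error $\eta/2$.
By induction, there are sections with error $2^{-m}a$ for all $m\in\NN$.

It remains to bound any section $X$ with error $\eta\leq a$.
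For $p\in\Omega_2$, write $W(p)-X(p)=sv$ with $s\geq0$ and $v$ a unit vector, and let $q':=\exp_p(v)\in\Omega_3$.
Then
$$s\sinh1=F(X(p),W(q'))-F(W(p),W(q'))\leq2a-F(W(p),W(q')).$$
Since $d(p,q')=1$, cocompactness bounds the right-hand side independently of $p$ and~$X$.
\end{proof}

\subsection{Smoothing}

\begin{Lemma}\label{lem:smoothing}
Assume \eqref{eqn:coarse}.
There is a smooth equivariant vector field $Z$ on~$\HH^2$ such that $\nu_Z\leq-\eps/4$ above~$\Omega_1$.
\end{Lemma}

\begin{proof}
Let $\delta\in(0,1)$ and $\eta>0$, to be chosen in this order.
Take $X$ from Lemma~\ref{lem:halving} and extend it by $W$ outside~$\Omega_2$.
Let $\kappa:\RR\to[0,+\infty)$ be smooth and nonincreasing, with $\kappa(1)>0$ and $\kappa(\cosh\delta)=0$.
Below, $\kappa$ and $\kappa'$ are evaluated at $z(p,q)$, and integrals are over $q\in\HH^2$ for the area measure.
By rotational symmetry, we can scale $\kappa$ so that
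\begin{equation}\label{eqn:normalize}
\int\kappa\;q\,\D q=p\quad\text{for all }p\in\HH^2.
\end{equation}
Pairing \eqref{eqn:normalize} with~$p$, or differentiating it along a unit vector $v\in T_p\HH^2$ and pairing with~$v$, we find
\begin{equation}\label{eqn:moments}
\int\kappa\,\D q\leq1\qquad\text{and}\qquad\int|\kappa'|\,\ip qv^2\,\D q=1.
\end{equation}
Define a smooth map $A:\HH^2\to\RR^{2,1}$ and its tangential part $Z$ by
$$A(p):=\int\kappa\;X(q)\,\D q,\qquad Z(p):=A(p)+\ip{A(p)}{p}\,p.$$
By \eqref{eqn:normalize} we have $A(\gamma p)=\gamma A(p)+u(\gamma)\wedge\gamma p$, so $Z$ is equivariant.
It is therefore enough to bound
\begin{equation}\label{eqn:nuZ}
\nu_Z(v)=\ip{\D_pA(v)}{v}+\ip{A(p)}{p}
\end{equation}
for unit vectors $v$ at points $p$ of a fixed compact subset of~$\Omega_1$ whose translates cover~$\Omega_1$.
On the $1$-neighborhood of this set, $\|X\|\leq\|W\|+M\leq M'$ for some $M'$ independent of $\delta$ and~$\eta$.
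Since $|\ip{X(q)}{p}|\leq\|X(q)\|\sinh d(p,q)$, the second term of \eqref{eqn:nuZ} is at most $M'\sinh\delta$.

For the first term we use the reflection $q\mapsto\bar q:=q-2\ip qv\,v$ of~$\HH^2$.
It fixes~$p$, and satisfies
$$\ip{X(q)}{\bar q}=-2\ip qv\ip{X(q)}{v},\qquad z(q,\bar q)=1+2\ip qv^2.$$
If $d(p,q)\leq\delta$, then $q,\bar q\in\Omega_2$, so $F(X(q),X(\bar q))\leq2\eta$.
Symmetrizing under the reflection, then using $z\log z\geq z-1$ and \eqref{eqn:moments}, we obtain
\begin{align*}
\ip{\D_pA(v)}{v}&=\int|\kappa'|\,\ip qv\,\ip{X(q)}{v}\,\D q\\
&=\frac14\int|\kappa'|\,\Big(-\ip{X(q)}{\bar q}-\ip{X(\bar q)}{q}\Big)\,\D q\\
&\leq\frac14\int|\kappa'|\,\Big(2\eta-2\eps\ip qv^2\Big)\,\D q
\ =\ \frac\eta2\int|\kappa'|\,\D q-\frac\eps2.
\end{align*}
Choose $\delta$ so that $M'\sinh\delta\leq\eps/8$, then $\eta$ so that $\frac\eta2\int|\kappa'|\,\D q\leq\eps/8$.
\end{proof}

\subsection{The funnels}

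As in \cite[\S\,3.4]{dgk16}, we obtain contraction away from the convex core by pushing hard towards it.

\begin{proof}[Proof of Proposition~\ref{prop:allscales}]
Let $Z$ be given by Lemma~\ref{lem:smoothing}, and let $\mu(r)<+\infty$ be the maximum of $\nu_Z$ above~$\Omega_r$; it is nondecreasing in~$r$.
Choose a smooth convex function $f:\RR\to\RR$, vanishing on $(-\infty,1/2]$, with $f''$ so large that
$$\min\big\{f''(r),\,f'(r)\tanh r\big\}\geq\mu(r)+\eps/4\qquad\text{for all }r\geq1.$$
On each component of $\HH^2\smallsetminus\Omega_0$, the distance $r$ to~$\Omega_0$ is the distance to a line.
Hence the $\Gamma$-invariant function $h:=f(d(\cdot,\Omega_0))$ is smooth on~$\HH^2$, and its Hessian has the nonnegative eigenvalues $f''(r)$ and $f'(r)\tanh r$.
The field $Z-\nabla h$ is smooth and equivariant, and
$$\nu_{Z-\nabla h}(v)=\nu_Z(v)-\operatorname{Hess}h\,(v,v)\leq-\eps/4$$
for all $v\in T^1\HH^2$: above $\Omega_1$ by Lemma~\ref{lem:smoothing}, and elsewhere by the choice of~$f$.
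\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The actions defined by $u$ and $-u$ are conjugate by $Y\mapsto-Y$.
By Proposition~\ref{prop:sufficient}, (1) implies~(2), and either condition, for $u$ or for~$-u$, implies proper discontinuity.
Conversely, by Propositions \ref{prop:coarse} and~\ref{prop:allscales}, proper discontinuity implies (1) for $u$ or for~$-u$.

Finally, suppose that (2) holds for~$u$.
Then the action is proper, so (1) holds for $u$ or for~$-u$.
In the second case (2) would hold for both signs, which is impossible because $\Gamma$ contains a hyperbolic element~$\gamma$ and $\alpha(\gamma)$ is linear in~$u$.
Hence (1) holds for~$u$.
\qed

\begin{thebibliography}{DGK3}

\bibitem[AMS]{ams95}
H.~Abels, G.~A.~Margulis, G.~A.~Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem[DGK1]{dgk16}
J.~Danciger, F.~Gu\'eritaud, F.~Kassel, \emph{Geometry and topology of complete Lorentz spacetimes of constant curvature}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 1--56. Numbering refers to arXiv:1306.2240 (June 2013).

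\bibitem[DGK2]{dgk-strips}
J.~Danciger, F.~Gu\'eritaud, F.~Kassel, \emph{Margulis spacetimes via the arc complex}, Invent. Math. 204 (2016), 133--193.

\bibitem[DGK3]{dgk20}
J.~Danciger, F.~Gu\'eritaud, F.~Kassel, \emph{Proper affine actions for right-angled Coxeter groups}, Duke Math. J. 169 (2020); arXiv:1804.03132.

\bibitem[DF]{df64}
H.~Debrunner, P.~Flor, \emph{Ein Erweiterungssatz f\"ur monotone Mengen}, Arch. Math. 15 (1964), 445--447.

\bibitem[GLM]{glm09}
W.~M.~Goldman, F.~Labourie, G.~A.~Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. 170 (2009), 1051--1083.

\bibitem[GM]{gm00}
W.~M.~Goldman, G.~A.~Margulis, \emph{Flat Lorentz $3$-manifolds and cocompact Fuchsian groups}, Contemp. Math. 262 (2000), 135--145.

\bibitem[Gu1]{gue15}
F.~Gu\'eritaud, \emph{On Lorentz spacetimes of constant curvature}, arXiv:1506.05663.

\bibitem[Gu2]{gue19}
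F.~Gu\'eritaud, \emph{Uniform Lipschitz extension in bounded curvature}, arXiv:1911.08186.

\bibitem[GK]{gk17}
F.~Gu\'eritaud, F.~Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017), 693--840.

\bibitem[K]{kas08}
F.~Kassel, \emph{Proper actions on corank-one reductive homogeneous spaces}, J. Lie Theory 18 (2008), 961--978.

\bibitem[Ma]{mar83}
G.~A.~Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR 272 (1983), 785--788.

\bibitem[Mi1]{min62}
G.~J.~Minty, \emph{On the simultaneous solution of a certain system of linear inequalities}, Proc. Amer. Math. Soc. 13 (1962), 11--12.

\bibitem[Mi2]{min70}
G.~J.~Minty, \emph{On the extension of Lipschitz, Lipschitz--H\"older continuous, and monotone functions}, Bull. Amer. Math. Soc. 76 (1970), 334--339.

\bibitem[MP]{mp19}
N.~Monod, P.~Py, \emph{Self-representations of the M\"obius group}, Ann. H. Lebesgue 2 (2019), 259--280.

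\bibitem[S]{sch15}
J.-M.~Schlenker, \emph{Vari\'et\'es lorentziennes plates vues comme limites de vari\'et\'es anti-de Sitter, d'apr\`es Danciger, Gu\'eritaud et Kassel}, S\'eminaire Bourbaki, exp.~1103 (2015); arXiv:1509.08765.

\end{thebibliography}

\end{document}
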